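\documentclass[12pt,twoside,leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{recall}[proposition]{Recall}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Var}{\mathrm{Var}}

\title[Simple K-equivalences and the Grothendieck ring]{Simple K-equivalences and the Grothendieck ring of varieties}
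\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare twisted flag varieties through their Levi subgroups, and deduce that a simple K-equivalence preserves the class in the Grothendieck ring of varieties, with no localization or completion, in every dimension and over every field of characteristic zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kontsevich invented motivic integration in order to extend Batyrev's theorem on the Betti numbers of birational Calabi--Yau manifolds (\cite{Bat}). Two smooth projective varieties $X_-$ and $X_+$ over a field $k$ of characteristic zero are \emph{K-equivalent} if there are birational morphisms $W\to X_\pm$ from a smooth projective variety such that $K_{W/X_-}=K_{W/X_+}$. Kontsevich's theorem says that the classes $[X_-]$ and $[X_+]$ in the Grothendieck ring $K_0(\Var_k)$ then become equal once the class $\LL$ of the affine line is inverted and the ring is completed (see \cite{DL}). This is enough to compare Hodge numbers, and even integral cohomology groups (\cite{SS}). However, inverting $\LL$ already loses information (\cite{Bor}). It is not known whether K-equivalent varieties have the same class in $K_0(\Var_k)$. It is not even known whether they are \emph{$\LL$-equivalent} in the sense of \cite{KS}, that is, whether $[X_-]-[X_+]$ is killed by a power of $\LL$.

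A K-equivalence is \emph{simple} if both morphisms $W\to X_\pm$ can be taken to be blow-ups of smooth connected centers $S_\pm$. Standard flops and Mukai flops are the first examples. After the work of Li (\cite{Li}), Kanemitsu proved that the exceptional divisor of such a map is a smooth family of \emph{roofs}, which are Fano varieties with two projective bundle structures of the same rank (\cite{Kan}). Rampazzo and Zhang have recently shown that Kanemitsu's eight types of roofs are the only ones (\cite{RZ}). They also prove that a simple K-equivalence preserves the Chow motive with rational coefficients and, in dimension at most fifteen, the derived category.

We answer the questions above for all simple K-equivalences, and hence for their composites. We do not answer them for arbitrary K-equivalences; there we only show that the two questions are equivalent (Proposition~\ref{general}).

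If the centers have codimension $r$, the exceptional divisor is a $\PP^{r-1}$-bundle over each of them, so that
$$
[X_-]-[X_+]=[S_-]-[S_+]\qquad\text{and}\qquad [\PP^{r-1}]\cdot([S_-]-[S_+])=0 .
$$
The problem is to remove the factor $[\PP^{r-1}]$, and we know of no general principle which allows this. A factor of the same kind occurs in the motivic Amitsur conjecture of Lin, Sechin and Shinder (\cite[Conjecture 1.1]{LSS}). For a Zariski locally trivial family of roofs it is enough to count Schubert cells. In general, however, the fibers of $S_\pm$ over the points of the base are twisted flag varieties, which may have no rational point. Our argument has two parts:
\begin{enumerate}
\item finding a second polynomial in $\LL$ which kills the difference of two such twisted flag varieties;
\item checking, for every roof, that this polynomial and $[\PP^{r-1}]$ generate the unit ideal of $\ZZ[\LL]$.
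\end{enumerate}

The first part starts from the classical fact that $G/M$ is an affine bundle over $G/P$ when $M$ is a Levi subgroup of the parabolic subgroup $P$. This deals with parabolic subgroups whose Levi subgroups are conjugate. For the roofs of type $G_2$ and $F_4$ one has to compare a Levi subgroup with long roots and a Levi subgroup with short roots, and these are never conjugate. Twisted flag varieties of these two groups have been compared at the level of Chow motives, by Bonnet (\cite{Bon}) and by Nikolenko, Semenov and Zainoulline (\cite{NSZ}). Their isomorphisms are given by correspondences, and do not yield relations in $K_0(\Var_k)$. We put the two Levi subgroups inside one Borel--de Siebenthal subgroup $H$ (\cite{BdS}), where they play symmetric roles, and compare fibers over the twist of $G/H$. With the notation of Chapter~\ref{twisted}, this gives:

\begin{proposition}
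(see Proposition~\ref{long_short})
Let $\cT$ be a torsor under a split simple group $G$ over a field of characteristic zero. If $G$ is of type $G_2$, then $\cT/P_1$ and $\cT/P_2$ are $\LL$-equivalent. If $G$ is of type $F_4$, then $\cT/P_{1,2}$ and $\cT/P_{3,4}$ are $\LL$-equivalent.
\end{proposition}

The second part relies on the classification in the preprint \cite{RZ}. In three of the cases no second polynomial is needed, because the two twisted varieties turn out to be split or isomorphic. Our main result is the following.

\begin{theorem}
(see Theorem~\ref{main})
Let $k$ be a field of characteristic zero and let $X_-\dashrightarrow X_+$ be a simple K-equivalence over $k$. Then $[X_-]=[X_+]$ in $K_0(\Var_k)$.
\end{theorem}

In particular $X_-$ and $X_+$ have the same quadratic Euler characteristic and stably isomorphic integral Chow motives (Corollary~\ref{measures}). We also find that the pairs of zero loci attached to an arbitrary family of roofs are $\LL$-equivalent (Corollary~\ref{pairs}). For a single roof of type $G_2$ over $\CC$ this is due to Ito, Miura, Okawa and Ueda (\cite{IMOU}), and the $\LL$-equivalent pairs of \cite[Theorem E]{RZ} come from trivial families.

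\medskip
\noindent
Three chapters follow this introduction.

Chapter~\ref{twisted} is about classes of twisted homogeneous spaces. It contains a pointwise criterion for equality in the Grothendieck ring over a base, and the comparison of Levi subgroups.

Chapter~\ref{roofs} shows that the two bases of a roof over any field of characteristic zero have the same class. The main theorem and its corollaries are derived from this.

Chapter~\ref{lemmas} contains three postponed proofs. They concern the non-homogeneous roof, the field of definition of Kanemitsu's fibration, and a blow-up computation for arbitrary K-equivalences.

\section{Classes of twisted homogeneous spaces}
\label{twisted}

\noindent
\textbf{Convention.} All fields have characteristic zero, and a variety is a separated scheme of finite type over a field. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki. For a split semisimple group $G$ and a set $I$ of nodes of its Dynkin diagram, $P_I$ is the standard parabolic subgroup whose Levi subgroup has simple roots $\alpha_i$, $i\notin I$. If $\cT$ is a right $G$-torsor over a field and $H\subset G$ is a closed subgroup, then $\cT/H$ is the twist of the quasi-projective variety $G/H$ by $\cT$.

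\subsection{The Grothendieck ring over a base}\

For a $k$-variety $B$, the group $K_0(\Var_B)$ is generated by the isomorphism classes of varieties over $B$, subject to the relations $[V]=[V']+[V-V']$ for $V'$ closed in $V$. It is a module over the polynomial ring $\ZZ[\LL]$. Forgetting the base gives a $\ZZ[\LL]$-linear map to $K_0(\Var_k)$. Taking the fiber over a point $b$ of the scheme $B$ gives a $\ZZ[\LL]$-linear map $a\mapsto a_b$ to $K_0(\Var_{\kappa(b)})$. We write $[\PP^n]$ for the polynomial $1+\LL+\dots+\LL^n$. The projectivization of a vector bundle of rank $n+1$ on $V$ has class $[\PP^n][V]$.

The next lemma is the usual spreading-out argument (compare \cite{NS}).

\begin{lemma}
\label{pointwise}
Let $a\in K_0(\Var_B)$. If $a_b=0$ for every point $b$ of the scheme $B$, then $a=0$.
\end{lemma}

\begin{proof}
We argue by noetherian induction, and we may assume that $B$ is reduced and non-empty. Let $\eta$ be a generic point of $B$. The equality $a_\eta=0$ follows from finitely many relations, which involve finitely many $\kappa(\eta)$-varieties, closed immersions and isomorphisms. All of them extend over an open neighborhood $U$ of $\eta$, so $a|_U=0$. By induction $a|_{B-U}=0$. Finally $a$ is the sum of $a|_U$ and $a|_{B-U}$, viewed as classes over $B$.
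\end{proof}

\begin{lemma}
\label{cancel}
Let $r\geq 2$, and let $\tau$ be an element of a $\ZZ[\LL]$-module such that $[\PP^{r-1}]\tau=0$. If $\LL^m[\PP^{r-2}]^n\tau=0$ for some $m,n\geq0$, then $\tau=0$.
\end{lemma}

\begin{proof}
We have $[\PP^{r-1}]=1+\LL[\PP^{r-2}]$. Hence $\tau=(-\LL[\PP^{r-2}])^N\tau$ for every $N\geq0$, and we take $N\geq\max(m,n)$.
\end{proof}

\subsection{Parabolic subgroups and Levi subgroups}\

In this section $G$ is a split semisimple group over a field $K$, and $\cT$ is a $G$-torsor over $K$.

\begin{lemma}
\label{levi}
Let $P\subset G$ be a parabolic subgroup, $M$ a Levi subgroup of $P$, and $u=\dim G/P$. Then $[\cT/M]=\LL^u[\cT/P]$ in $K_0(\Var_K)$.
\end{lemma}

\begin{proof}
Let $x$ be a point of $\cT/P$. The fiber of $\cT\to\cT/P$ over $x$ is a $P$-torsor $\cU$ over $\kappa(x)$, and the fiber of $\cT/M\to\cT/P$ is $\cU/M$. The unipotent radical $N$ of $P$ has dimension $u$ and acts simply transitively on $P/M$. So $\cU/M$ is a torsor under the twist of $N$ by $\cU$, where $P$ acts on $N$ by conjugation. In characteristic zero a unipotent group has only trivial torsors and is isomorphic, as a variety, to an affine space. Thus $\cU/M\simeq\mathbb{A}^u_{\kappa(x)}$. Now apply Lemma~\ref{pointwise} over $\cT/P$.
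\end{proof}

\begin{corollary}
\label{opposite}
Let $w_0$ be the longest element of the Weyl group. If $-w_0(\alpha_i)=\alpha_j$, then $\cT/P_i$ and $\cT/P_j$ are $\LL$-equivalent.
\end{corollary}

\begin{proof}
A representative of $w_0$ in $G(K)$ conjugates the standard Levi subgroup $M_i$ of $P_i$ to the standard Levi subgroup $M_j$ of $P_j$. Therefore $\cT/M_i\simeq\cT/M_j$ and $\dim G/P_i=\dim G/P_j$, and Lemma~\ref{levi} applies.
\end{proof}

A line bundle on a twisted flag variety imposes a condition on the torsor. The following statement is a special case of the relation between Picard groups and Tits algebras (\cite{MT}); we include its short proof.

\begin{lemma}
\label{tits}
Suppose that $G$ is adjoint. Let $\tilde G$ be its simply connected cover and $C$ the center of $\tilde G$. Let $\cL_\lambda$ be an ample line bundle on $G/P$, of weight $\lambda$, and assume that some line bundle on $\cT/P$ is geometrically isomorphic to $\cL_\lambda$. Then the twist of the projective space $|\cL_\lambda|$ by $\cT$ is a trivial Severi--Brauer variety, and $\cT$ lifts to a torsor under $G_\lambda=\tilde G/\ker(\lambda|_C)$.
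\end{lemma}

\begin{proof}
The twist of $|\cL_\lambda|$ parametrizes the effective divisors on $\cT/P$ in the geometric class of $\cL_\lambda$. The given line bundle has a non-zero section, so this Severi--Brauer variety has a $K$-point and is trivial.

The kernel of $G_\lambda\to G$ is a group $\mu_m$, which acts on $H^0(G/P,\cL_\lambda)$ by a faithful character. The obstruction to lifting $\cT$ lies in $H^2(K,\mu_m)$. This character embeds $H^2(K,\mu_m)$ in $\mathrm{Br}(K)$ and sends the obstruction to the class of our Severi--Brauer variety. So the obstruction vanishes.
\end{proof}

\subsection{Long and short Levi subgroups}\

\begin{lemma}
\label{exchange}
Let $H=(SL_n\times SL_n)/\mu_n$, where $\mu_n$ is embedded by $\zeta\mapsto(\zeta,\zeta^{\epsilon})$ with $\epsilon=\pm1$. Let $D\subset SL_n$ be the diagonal torus, and put
$$
M'=(SL_n\times D)/\mu_n,\qquad M''=(D\times SL_n)/\mu_n .
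$$
For every $H$-torsor $\cU$ over a field $K$, the varieties $\cU/M'$ and $\cU/M''$ are isomorphic.
\end{lemma}

\begin{proof}
The two projections $H\to PGL_n$ attach to $\cU$ two central simple algebras $A_1$ and $A_2$ of degree $n$. Let $\delta\in H^2(K,\mu_n)$ be the obstruction to lifting $\cU$ to $SL_n\times SL_n$. The morphism of central extensions
$$
\xymatrix{
1\ar[r]&\mu_n\ar[r]\ar[d]&SL_n\times SL_n\ar[r]\ar@{=}[d]&H\ar[r]\ar[d]&1\\
1\ar[r]&\mu_n\times\mu_n\ar[r]&SL_n\times SL_n\ar[r]&PGL_n\times PGL_n\ar[r]&1
}
$$
shows that the Brauer classes of $A_1$ and $A_2$ are $\delta$ and $\epsilon\delta$. The two algebras have the same degree, so $A_2$ is isomorphic to $A_1$ or to $A_1^{op}$.

The variety $SL_n/D$, with its action of $PGL_n$, parametrizes ordered $n$-tuples of orthogonal idempotents of rank one in the matrix algebra. Its twist $\mathrm{Id}(A)$ by a central simple algebra $A$ parametrizes the same tuples in $A$, and therefore $\mathrm{Id}(A)=\mathrm{Id}(A^{op})$. Since $\cU/M'=\mathrm{Id}(A_2)$ and $\cU/M''=\mathrm{Id}(A_1)$, the lemma follows.
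\end{proof}

\begin{proposition}
\label{long_short}
Let $\cT$ be a torsor under a split simple group $G$ over a field $K$. The following equalities hold in $K_0(\Var_K)$.
\begin{enumerate}
\item If $G$ is of type $G_2$, then $\LL^5[\cT/P_1]=\LL^5[\cT/P_2]$.
\item If $G$ is of type $F_4$, then $\LL^{21}[\cT/P_{3,4}]=\LL^{21}[\cT/P_{1,2}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $G$ is adjoint and simply connected. Let $T$ be the split maximal torus and let $-\alpha_0$ be the highest root. It is $3\alpha_1+2\alpha_2$ in type $G_2$ and $2\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4$ in type $F_4$. Let $n$ be the coefficient of $\alpha_2$, so that $n=2$, respectively $n=3$. Removing $\alpha_2$ from the extended Dynkin diagram leaves two components of type $A_{n-1}$:
\begin{align*}
\Delta'&=\{\alpha_0\}, & \Delta''&=\{\alpha_1\} &&\text{in type }G_2,\\
\Delta'&=\{\alpha_0,\alpha_1\}, & \Delta''&=\{\alpha_3,\alpha_4\} &&\text{in type }F_4.
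\end{align*}
They form a basis of a closed subsystem of roots. Let $H\supset T$ be the corresponding semisimple subgroup (\cite{BdS}). Let $M'$ and $M''$ be the connected reductive subgroups of $H$ which contain $T$ and have simple roots $\Delta'$ and $\Delta''$.

We first identify $M'$ and $M''$ as Levi subgroups of $G$. The group $M''$ is the standard Levi subgroup of $P_2$ in type $G_2$, and of $P_{1,2}$ in type $F_4$. In type $G_2$ the long roots $\alpha_0$ and $\alpha_2$ are conjugate under the Weyl group, so $M'$ is conjugate to the Levi subgroup of $P_1$. In type $F_4$ the roots $\alpha_0,\alpha_1,\alpha_2$ are a basis of a subsystem of type $A_3$, whose Weyl group takes $\{\alpha_0,\alpha_1\}$ to $\{\alpha_1,\alpha_2\}$. So $M'$ is conjugate to the Levi subgroup of $P_{3,4}$.

Next we determine the kernel of the simply connected cover $SL_n\times SL_n\to H$. The root lattice of $H$ has index $n$ in the root lattice of $G$, which is the character group of $T$. So the center of $H$ has order $n$, and the kernel has order $n^2/n=n$. The images of the two factors are the derived groups of $M'$ and $M''$. These are simply connected, being derived groups of Levi subgroups of a simply connected group. Hence the kernel meets each factor trivially, and it is the graph of an automorphism of $\mu_n$. As $n\leq3$, this automorphism is $\zeta\mapsto\zeta^{\pm1}$. Thus $(H,M',M'')$ is as in Lemma~\ref{exchange}.

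Consider now the morphisms
$$
\cT/M'\longrightarrow\cT/H\longleftarrow\cT/M''.
$$
Their fibers over a point $x$ of $\cT/H$ are $\cU/M'$ and $\cU/M''$, where the $H$-torsor $\cU$ is the fiber of $\cT\to\cT/H$ over $x$. These fibers are isomorphic over $\kappa(x)$ by Lemma~\ref{exchange}. Lemma~\ref{pointwise} gives $[\cT/M']=[\cT/M'']$. We conclude by Lemma~\ref{levi}, since the flag varieties in question have dimension $6-1=5$ in type $G_2$ and $24-3=21$ in type $F_4$.
\end{proof}

\section{Roofs and simple K-equivalences}
\label{roofs}

The proofs of Lemma~\ref{ottaviani}, Lemma~\ref{descent} and Lemma~\ref{stringy} are given in Chapter~\ref{lemmas}.

\subsection{Roofs and their forms}\

\begin{definition}
A \textbf{roof} of rank $r\geq2$ over a field $K$ consists of a smooth projective $K$-variety $F$, two morphisms $p_\pm:F\to Z_\pm$ and an ample line bundle $\cL$ on $F$, such that
\begin{enumerate}
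\item over $\bar K$, the variety $F$ is Fano of Picard number two, $p_-$ and $p_+$ are its two extremal contractions, and $\omega_F\simeq\cL^{-r}$;
\item each $p_\pm$ is the projectivization of a vector bundle of rank $r$, with $\cL$ as its relative $\cO(1)$.
\end{enumerate}
We call $Z_-$ and $Z_+$ the \textbf{bases} of the roof.
\end{definition}

\begin{recall}
\label{classification}
(\cite[Theorem A]{RZ}; the list is from \cite[Section 5]{Kan})
Up to exchanging the two projections, a roof of rank $r$ over $\CC$ is one of the following.
\begin{enumerate}
\item The product $\PP^{r-1}\times\PP^{r-1}$.
\item A flag variety $G/P_{i,j}$ with its projections to $G/P_i$ and $G/P_j$, where $G$ is simple and $(G,i,j)$ is in the table
$$
\begin{array}{c|cccccc}
G&A_r&A_{2r-2}&C_{3r/2-1}&D_r&F_4&G_2\\ \hline
(i,j)&(1,r)&(r-1,r)&(r-1,r)&(r-1,r)&(2,3)&(1,2)\\
r&\geq2&\geq3&\text{even}&\geq4&3&2
\end{array}
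$$
\item The roof of type $G_2^\dagger$. It has rank $3$ and is the projective bundle attached to an Ottaviani bundle on the quadric $Q^5$. Both of its bases are isomorphic to $Q^5$.
\end{enumerate}
\end{recall}

Let $K$ be a subfield of $\CC$. The \textbf{type} of a roof over $K$ is that of its base change to $\CC$.

\begin{lemma}
\label{forms}
Consider a roof over $K\subset\CC$ whose type is in the table of Recall~\ref{classification}~(2), and let $G$ be the split adjoint group of that type. There is a $G$-torsor $\cT$ over $K$ such that, up to exchanging the projections, the roof is
$$
\cT/P_i\longleftarrow\cT/P_{i,j}\longrightarrow\cT/P_j .
$$
The line bundle $\cL$ is geometrically isomorphic to $\cL_{\omega_i+\omega_j}$.
\end{lemma}

\begin{proof}
The parabolic subgroup $P_{i,j}$ is not maximal. By Demazure's theorem (\cite{Dem}), the automorphism group of $G/P_{i,j}$ is therefore the extension by $G$ of the group of diagram automorphisms which preserve the set $\{i,j\}$. An automorphism which respects each of the two projections fixes both $i$ and $j$. In every case of the table, including $D_4$, the identity is the only diagram automorphism with this property. So the isomorphisms from $G/P_{i,j}$ to $F$ which respect the two projections form a $G$-torsor $\cT$, and the first assertion follows.

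The weights $\omega_i$ and $\omega_j$ form the basis of the Picard group dual to the classes of the lines in the fibers of the two projections. Since $\cL$ has degree one on both lines, its weight is $\omega_i+\omega_j$.
\end{proof}

\begin{lemma}
\label{ottaviani}
The two bases of a roof of type $G_2^\dagger$ over $K\subset\CC$ are isomorphic over $K$.
\end{lemma}

\subsection{The two bases of a roof}\

\begin{theorem}
\label{bases}
For every roof over a field $K$, we have $[Z_-]=[Z_+]$ in $K_0(\Var_K)$.
\end{theorem}

\begin{proof}
The roof is defined over a finitely generated subfield of $K$, and it suffices to prove the equality there. So we may assume that $K\subset\CC$. Put $\tau=[Z_-]-[Z_+]$. Computing $[F]$ through the two projective bundles gives
$$
[\PP^{r-1}]\tau=0 .
$$
By Lemma~\ref{cancel}, it is enough to show that $\tau$ is killed by some $\LL^m[\PP^{r-2}]^n$. In particular it is enough to show that $Z_-$ and $Z_+$ are $\LL$-equivalent. We go through the list of Recall~\ref{classification}. For the types in the table, $\cT$ denotes the torsor of Lemma~\ref{forms} and $\lambda=\omega_i+\omega_j$.

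\smallskip
\noindent\emph{Types $A_r$, $A_{2r-2}$, and $D_r$ with $r$ odd.}
Here $-w_0$ is the non-trivial diagram automorphism, which exchanges $i$ and $j$. The bases are $\LL$-equivalent by Corollary~\ref{opposite}.

\smallskip
\noindent\emph{The product type.}
The bases are the Severi--Brauer varieties of two algebras $A_\pm$ of degree $r$. The roof is $Z_-\times Z_+$, and $\cL$ is geometrically $\cO(1,1)$. Apply Lemma~\ref{tits} to the group $PGL_r\times PGL_r$. The twist of $|\cO(1,1)|$ has Brauer class $\pm([A_-]+[A_+])$, so $A_+\simeq A_-^{op}$. Thus $Z_+$ is the dual of the Severi--Brauer variety $Z_-$. In other words, $Z_-=\cT/P_1$ and $Z_+=\cT/P_{r-1}$ for one and the same $PGL_r$-torsor $\cT$. Corollary~\ref{opposite} applies again.

\smallskip
\noindent\emph{Type $D_r$ with $r$ even.}
In the usual coordinates $\lambda=\varepsilon_1+\dots+\varepsilon_{r-1}$. As $r-1$ is odd, $\lambda$ is congruent to $\omega_1=\varepsilon_1$ modulo the root lattice, so $G_\lambda=SO_{2r}$. By Lemma~\ref{tits}, $\cT$ lifts to an $SO_{2r}$-torsor. Hence there is a non-degenerate quadratic form of dimension $2r$ over $K$ whose variety of maximal isotropic subspaces is the disjoint union of $Z_-$ and $Z_+$. The reflection in a non-isotropic vector defined over $K$ exchanges the two components. So $Z_-\simeq Z_+$.

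\smallskip
\noindent\emph{Type $C_{3r/2-1}$.}
The character $\omega_s$ takes the value $(-1)^s$ on the central element $-1$ of $Sp_{3r-2}$. So $\lambda=\omega_{r-1}+\omega_r$ is non-trivial on the center, and $G_\lambda=Sp_{3r-2}$. Torsors under this group over a field are trivial, so $\cT$ is trivial by Lemma~\ref{tits}. The Bruhat decomposition gives $[Z_\pm]=f_\pm(\LL)$, where the polynomial $f_\pm$ counts the Schubert cells by dimension. Both $[\PP^{r-1}]f_-$ and $[\PP^{r-1}]f_+$ are the polynomial which counts the cells of $F$. Therefore $f_-=f_+$ and $\tau=0$.

\smallskip
\noindent\emph{Type $G_2$.}
The bases are $\LL$-equivalent by Proposition~\ref{long_short}~(1).

\smallskip
\noindent\emph{Type $F_4$.}
Here $r=3$, and the bases are $\cT/P_2$ and $\cT/P_3$. The geometric fibers of the morphisms
$$
\cT/P_{1,2}\to\cT/P_2\qquad\text{and}\qquad\cT/P_{3,4}\to\cT/P_3
$$
are projective lines. Since $G$ is simply connected, the line bundles $\cL_{\omega_1}$ on $G/P_{1,2}$ and $\cL_{\omega_4}$ on $G/P_{3,4}$ are $G$-equivariant, and can be twisted by $\cT$. They have degree one on these fibers, so both morphisms are projectivizations of vector bundles of rank two. Proposition~\ref{long_short}~(2) now reads $\LL^{21}[\PP^1]\tau=0$. This is of the required form, because $r-2=1$.

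\smallskip
\noindent\emph{Type $G_2^\dagger$.}
The bases are isomorphic by Lemma~\ref{ottaviani}.
\end{proof}

\begin{definition}
A \textbf{family of roofs} of rank $r$ over a $k$-variety $B$ is a commutative square of smooth projective morphisms
$$
\xymatrix{
E\ar[r]^-{p_+}\ar[d]_-{p_-}&S_+\ar[d]\\
S_-\ar[r]&B,
}
$$
together with a line bundle $\cL$ on $E$, whose fiber over every point $b$ of $B$ is a roof of rank $r$ over $\kappa(b)$.
\end{definition}

Theorem~\ref{bases} and Lemma~\ref{pointwise} give at once:

\begin{corollary}
\label{family}
For every family of roofs over $B$, we have $[S_-]=[S_+]$ in $K_0(\Var_B)$, and hence in $K_0(\Var_k)$.
\end{corollary}

With this equality in hand, the computation of \cite{IMOU} applies to any family.

\begin{corollary}
\label{pairs}
Consider a family of roofs of rank $r$ and a section $s\in H^0(E,\cL)$. Let $Y_\pm\subset S_\pm$ be the zero locus of the corresponding section of the vector bundle $p_{\pm*}\cL$. Then $\LL^{r-1}([Y_-]-[Y_+])=0$ in $K_0(\Var_k)$.
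\end{corollary}

\begin{proof}
Let $Y\subset E$ be the zero locus of $s$. It is a Zariski locally trivial $\PP^{r-2}$-bundle over $S_\pm-Y_\pm$, and a Zariski locally trivial $\PP^{r-1}$-bundle over $Y_\pm$. Hence
$$
[Y]=[\PP^{r-2}][S_\pm]+\LL^{r-1}[Y_\pm]
$$
for both signs. Subtract the two equalities and use Corollary~\ref{family}.
\end{proof}

\subsection{Classes of K-equivalent varieties}\

\begin{definition}
\label{simple}
Let $X_-$ and $X_+$ be smooth projective geometrically connected $k$-varieties. A birational map $X_-\dashrightarrow X_+$ which is not an isomorphism is a \textbf{simple K-equivalence} if it has a resolution $f_\pm:W\to X_\pm$ such that $K_{W/X_-}=K_{W/X_+}$ and each $f_\pm$ is the blow-up of a smooth geometrically connected closed subvariety $S_\pm$.
\end{definition}

\begin{recall}
\label{structure}
(\cite[Lemma 2.1]{Li} and \cite[Theorem 0.2]{Kan})
Consider a simple K-equivalence over $\CC$. The centers $S_\pm$ have the same codimension $r$, and $f_-$ and $f_+$ have the same exceptional divisor $E$. There are a smooth projective variety $B$ and smooth morphisms $S_\pm\to B$ which induce the same morphism $q:E\to B$. Every closed fiber of $q$, with its two projections and the restriction of $\cO_W(-E)$, is a roof of rank $r$.
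\end{recall}

\begin{lemma}
\label{descent}
If the simple K-equivalence is defined over a subfield $k$ of $\CC$, then so are the variety $B$ and the morphisms $S_\pm\to B$ of Recall~\ref{structure}.
\end{lemma}

\begin{theorem}
\label{main}
Let $X_-\dashrightarrow X_+$ be a simple K-equivalence over a field $k$. Then $[X_-]=[X_+]$ in $K_0(\Var_k)$.
\end{theorem}

\begin{proof}
The data of Definition~\ref{simple} are defined over a finitely generated subfield. So we may assume that $k$ is a finitely generated subfield of $\CC$. Let $B$ be the $k$-variety given by Lemma~\ref{descent}. For every point $b$ of $B$, the field $\kappa(b)$ embeds in $\CC$ over $k$. After this base change the fiber of $E$ over $b$ becomes a closed fiber of $E_\CC\to B_\CC$. It is therefore a roof over $\kappa(b)$, whose line bundle is the restriction of $\cO_W(-E)$. So we have a family of roofs over $B$, and $[S_-]=[S_+]$ by Corollary~\ref{family}. Since $[X_\pm]=[W-E]+[S_\pm]$, the theorem follows.
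\end{proof}

\begin{corollary}
\label{measures}
Suppose that $X_-$ and $X_+$ are joined by a chain of simple K-equivalences over $k$.
\begin{enumerate}
\item They have the same quadratic Euler characteristic in the Grothendieck--Witt ring $GW(k)$.
\item There is a Chow motive $N$ with integral coefficients such that $h(X_-)\oplus N\simeq h(X_+)\oplus N$.
\item If $k$ is algebraically closed, their derived categories have the same class in the Grothendieck ring of pretriangulated categories.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of the following invariants of smooth projective varieties extends to a homomorphism on $K_0(\Var_k)$: the quadratic Euler characteristic (\cite{ABOWZ}), the class of the motive in the Grothendieck group of the additive category of integral Chow motives (\cite{GS}), and the class of the derived category (\cite{BLL}). Apply them to Theorem~\ref{main}.
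\end{proof}

For an arbitrary K-equivalence, the relation $[\PP^{r-1}]\tau=0$ has the following substitute.

\begin{lemma}
\label{stringy}
Let $X_-$ and $X_+$ be K-equivalent smooth projective varieties over an algebraically closed field $k$. Then $[X_-]-[X_+]$ is killed in $K_0(\Var_k)$ by a product of classes of projective spaces.
\end{lemma}

\begin{proposition}
\label{general}
Two K-equivalent smooth projective varieties over an algebraically closed field $k$ are $\LL$-equivalent if and only if they have the same class in $K_0(\Var_k)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{stringy}, the difference of the two classes is killed by a polynomial in $\LL$ with constant term $1$. Such a polynomial and any power of $\LL$ generate the unit ideal of $\ZZ[\LL]$.
\end{proof}

\section{Lemmas}
\label{lemmas}

In the first two sections we use the following standard fact. Let $V$ be a variety over a subfield $K$ of $\CC$. Then a reduced closed subscheme of $V_\CC$ which is stable under $\mathrm{Aut}(\CC/K)$ is defined over $K$.

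\subsection{On Lemma~\ref{ottaviani}}\

\begin{recall}
(\cite[Sections 2 and 3]{Ott})
Let $\cS$ be the spinor bundle of rank $4$ on the complex quadric $Q^5$. It is simple and $Spin_7$-equivariant, and $H^0(\cS)=H^1(\cS)=0$. The space $H^0(\cS^\vee)$ is the spin representation, and a section $s$ vanishes nowhere if and only if it is a non-isotropic spinor. The Ottaviani bundles are the cokernels $\cG_s$ of such sections:
$$
0\to\cO\overset{s}{\to}\cS^\vee\to\cG_s\to0 .
$$
\end{recall}

\begin{proof}[Proof of Lemma~\ref{ottaviani}]
We first work over $\CC$. Write $Z_-=Q^5$, and let $F$ be the projective bundle attached to $\cG_s$. Let $\Gamma$ be the group of automorphisms of $F$ which respect both projections. We claim that $\Gamma$ is a group of type $G_2$.

The dual of the sequence above shows that $\mathrm{Ext}^1(\cG_s,\cO)=H^1(\cG_s^\vee)$ is one-dimensional, spanned by the class of that sequence. Hence every isomorphism $\cG_s\to\cG_{s'}$ lifts to an automorphism of $\cS^\vee$, and such an automorphism is a scalar. So $\cG_s$ determines the line $\CC s$, and its only automorphisms are the scalars.

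An element $g$ of $\mathrm{Aut}(Q^5)=SO_7$ lifts to $F$ if and only if $g^*\cG_s$ is isomorphic to the tensor product of $\cG_s$ with a line bundle. Comparing first Chern classes shows that this line bundle is trivial. Thus $g$ lifts if and only if it fixes the line $\CC s$, and the lift is then unique. The stabilizer in $SO_7$ of a non-isotropic line of spinors is the group $G_2$. It is connected, so it respects the second extremal contraction as well. This proves the claim, and shows that $Z_-=G_2/P_1$.

The action of $\Gamma$ on $Z_+\simeq Q^5$ is not trivial. Otherwise $\Gamma$ would preserve each fiber of $p_+$, and the image of such a fiber would be an invariant subvariety of dimension at most two in the homogeneous fivefold $Z_-$. A non-trivial homomorphism $G_2\to SO_7$ is given by the irreducible representation of dimension $7$, which has a unique invariant quadric. Hence $Z_+$ is also equivariantly isomorphic to $G_2/P_1$.

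Since $P_1$ is its own normalizer, there is exactly one isomorphism $Z_-\to Z_+$ over $\CC$ which commutes with $\Gamma$. If the roof is defined over $K$, then $\mathrm{Aut}(\CC/K)$ normalizes $\Gamma$, and by uniqueness it preserves the graph of this isomorphism. So the isomorphism is defined over $K$.
\end{proof}

\subsection{On Lemma~\ref{descent}}\

\begin{proof}[Proof of Lemma~\ref{descent}]
The divisor $E$ and the projective bundles $p_\pm:E\to S_\pm$ are defined over $k$. Let $q:E_\CC\to B_0$ be the morphism of Recall~\ref{structure}, and let $\ell_\pm$ be the numerical classes in $E_\CC$ of the lines in the fibers of $p_\pm$.

A curve in $E_\CC$ is contracted by $q$ if and only if its class lies in the span of $\ell_-$ and $\ell_+$. Indeed, the fibers of $q$ have Picard number two, and conversely every class in this span has degree zero on the pull-back of an ample divisor of $B_0$. So two distinct points lie in the same fiber of $q$ if and only if they lie on a connected curve all of whose components have classes in this span. This condition is invariant under $\mathrm{Aut}(\CC/k)$. The smooth closed subscheme $E_\CC\times_{B_0}E_\CC$ therefore descends to a closed subscheme $R\subset E\times_kE$.

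The first projection $R\to E$ is flat, so it defines a morphism $E\to\mathrm{Hilb}(E/k)$. Let $B$ be its scheme-theoretic image. Over $\CC$ this morphism is the composite of $q$ with the morphism $B_0\to\mathrm{Hilb}(E_\CC)$ which classifies the fibers of $q$. The latter is proper, and it is a monomorphism because $q$ is faithfully flat. So it is a closed immersion, and $B_\CC=B_0$.

Finally, the two composites $E\times_{S_\pm}E\rightrightarrows E\to B$ agree, since they agree over $\CC$. By flat descent, $E\to B$ factors through $S_\pm$.
\end{proof}

\subsection{On Lemma~\ref{stringy}}\

Replacing motivic integration by weak factorization is a well-known technique (see for example \cite{Alu}), and we claim no novelty for this lemma. We give the computation in order to check that $\LL$ is never inverted.

\begin{proof}[Proof of Lemma~\ref{stringy}]
Let $\Lambda$ be the localization of $K_0(\Var_k)$ at all the classes $[\PP^a]$. We have to show that $[X_-]=[X_+]$ in $\Lambda$.

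Let $X$ be one of the two varieties, and let $V\to X$ be a proper birational morphism with $V$ smooth. Assume that $K_{V/X}=\sum a_iD_i$, where $D=\sum D_i$ is a simple normal crossing divisor and $a_i\geq0$. Put
$$
\sigma(V)=\sum_J\frac{[D_J^\circ]}{\prod_{j\in J}[\PP^{a_j}]}\in\Lambda,
$$
where $D_J^\circ$ is the set of points which lie on $D_j$ exactly for $j\in J$. Components with $a_i=0$ do not affect this sum, and $\sigma(X)=[X]$.

We claim that $\sigma(V)$ does not change when we blow up a smooth connected center $Z$ which has normal crossings with $D$. Let $c$ be the codimension of $Z$, and let $I$ be the set of indices $i$ with $Z\subset D_i$. The new exceptional divisor has coefficient $a=c-1+\sum_{i\in I}a_i$. Its fiber over a point of $Z$ is $\PP^{c-1}$. The strict transforms of the $D_i$ with $i\in I$ cut out coordinate hyperplanes in this fiber, while those of the other components through the point contain the whole fiber. For $J\subset I$, let $h_J\in\ZZ[\LL]$ be the class of the locus in $\PP^{c-1}$ which lies on exactly the hyperplanes indexed by $J$. This configuration is Zariski locally trivial over $Z$, so the claim reduces to the identity
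$$
\sum_{J\subset I}h_J\prod_{i\in I-J}[\PP^{a_i}]=[\PP^a]
$$
in the polynomial ring $\ZZ[\LL]$. We have $(\LL-1)h_J=(\LL-1)^{|I-J|}\LL^{c-|I|}$ for $J\neq I$, and $(\LL-1)h_I=\LL^{c-|I|}-1$. So the left hand side, multiplied by $\LL-1$, is
$$
\LL^{c-|I|}\sum_{J\subset I}\ \prod_{i\in I-J}(\LL^{a_i+1}-1)-1=\LL^{c-|I|}\prod_{i\in I}\LL^{a_i+1}-1=\LL^{a+1}-1 .
$$
This proves the claim.

Let $U$ be a dense open subset on which the K-equivalence is an isomorphism. Hironaka's principalization theorem gives morphisms $W_\pm\to X_\pm$, composed of blow-ups as in the claim with centers outside $U$, such that $W_\pm-U$ is a simple normal crossing divisor. Thus $\sigma(W_\pm)=[X_\pm]$.

By the weak factorization theorem (\cite[Theorem 0.3.1]{AKMW}), there is a chain $W_-=V_0,V_1,\dots,V_n=W_+$ of blow-ups and blow-downs along smooth centers outside $U$, with the following properties. Each $V_s-U$ is a simple normal crossing divisor, and the centers have normal crossings with these divisors. Moreover, for some index $t$, the variety $V_s$ maps to $W_-$ if $s\leq t$ and to $W_+$ if $s\geq t$.

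By the claim, $\sigma(V_t)$ equals $[X_-]$ when it is computed over $X_-$, and $[X_+]$ when it is computed over $X_+$. The K-equivalence gives $K_{V_t/X_-}=K_{V_t/X_+}$, so the two sums are the same.
\end{proof}

\end{document}
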